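\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Fsk}{\mathbf{Fsk}}
\newcommand{\Ord}{\mathbf{Ord}_\bot}
\newcommand{\ord}[1]{\mathbf{#1}}
\newcommand{\ox}{\otimes}
\newcommand{\cs}{\mathcal S}
\newcommand{\cl}{\mathcal L}

\begin{document}

\title{Morphisms in free skew monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Lack, building on work of Lack and Street, gave explicit conditions for a map of ordinals to be a morphism of the free skew monoidal category on one object. We show that one of the conditions is too weak as printed, and give a short proof of the corrected theorem directly from the axioms. The same argument proves the faithfulness theorem of Lack and Street. As an application we recover the adjunctions of operads found by Bourke and Lack.
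\end{abstract}
\maketitle

\section{Introduction}

In a skew monoidal category there is a product $(A,B)\mapsto AB$ and a unit $I$, but the constraints
\[ \alpha\colon (AB)C\to A(BC),\qquad \lambda\colon IA\to A,\qquad \rho\colon A\to AI \]
need not be invertible. Such categories were used by Szlach\'anyi \cite{Sz} to describe bialgebroids, and by Bourke \cite{Bo} in the homotopy theory of 2-categorical structures. Two formal composites of the constraints can be parallel without being equal, and so one wants to know the hom-sets of the free skew monoidal category $\Fsk$ on an object $X$.

Counting letters gives a functor $U$ from $\Fsk$ to the category $\Ord$ of finite non-empty ordinals and maps preserving order and bottom element. Lack and Street \cite{LS} proved that $U$ is faithful. They constructed $\Fsk$ in stages, treating first $\alpha$, then $\lambda$, then the two together, then the dual case of $\rho$, and finally the whole structure. Their morphisms are defined by the existence of certain factorisations. Bourke and Lack \cite{BL} then analysed these factorisations in the Tamari lattice, in order to say explicitly which maps of ordinals occur.

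Our aim is to obtain both results from one short argument. We show that a map $\phi\colon UA\to UB$ comes from a morphism $A\to B$, and then from only one, if and only if $\phi$ and its right adjoint $\phi^*$ match up the occurrences of $X$ and
\[ \phi\, b_A\,\phi^*\le b_B . \]
Here $b_A(j)$ is the starting position of the longest subword of $A$ ending at $j$.

This is the main theorem of \cite{BL}, with a necessary correction. For surjective $\phi$ the inequality is that of \cite[Proposition~4.3]{BL}. For general $\phi$, the conditions printed in \cite[Theorems~4.10 and~4.11]{BL} are not sufficient: they allow a morphism $X(XX)\to(XX)(IX)$, and hence a morphism $X(XX)\to(XX)X$. (All references to \cite{BL} are to the arXiv version.) The error arises in a final translation from right to left bracketing functions. We prove that our inequality is equivalent to the condition reached in \cite{BL} before that translation, so the theorem holds in its intended form for all objects and all maps.

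The proof has two steps. The first shows that every morphism has a normal form. These normal forms are not new: they are the interpretations in $\Fsk$ of the focused derivations of Uustalu, Veltri, and Zeilberger \cite{UVZ}. Those authors put derivations in bijection with morphisms by way of a sequent calculus, two admissible cut rules, and a congruence on derivations. We need only the existence of a normal form, and this follows by checking that normal forms are closed under postcomposition. The induction is in the spirit of the normalisation proofs of Beylin and Dybjer \cite{BD} and Uustalu \cite{Uu}. The second step reads off the normal form from the map $\phi$, which proves at once that a morphism over $\phi$ exists and that it is unique. Thus we never have to check that a normalisation procedure respects equations. Nor do we use the lattice structure of bracketings, duality, or any earlier coherence theorem.

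The proof ends with Theorem~\ref{thm:main}. After it we make the comparison with \cite{BL}, and check that the adjunctions of operads obtained there survive the correction.

\section{Background on the free skew monoidal category}

This section fixes notation. The material is standard, apart from one change of convention for bracketing functions.

\subsection{Words}

We write the product of objects as $AB$ and that of morphisms as $f\ox g$. The natural transformations $\alpha$, $\lambda$, and $\rho$ of a skew monoidal category satisfy
\begin{align}
\alpha\circ\alpha&=(1\ox\alpha)\circ\alpha\circ(\alpha\ox1) &&\text{on }((AB)C)D, \tag{S1}\\
\lambda\circ\alpha&=\lambda\ox1 &&\text{on }(IA)B, \tag{S2}\\
1&=(1\ox\lambda)\circ\alpha\circ(\rho\ox1) &&\text{on }AB, \tag{S3}\\
\alpha\circ\rho&=1\ox\rho &&\text{on }AB, \tag{S4}\\
\lambda\circ\rho&=1 &&\text{on }I. \tag{S5}
\end{align}

The universal property determines $\Fsk$ up to isomorphism, so we may use its presentation by generators and relations. The objects are the \emph{words}: the letters $X$ and $I$ are words, and $AB$ is a word whenever $A$ and $B$ are. The morphisms are generated under $\circ$ and $\ox$ by the identities and the components of $\alpha$, $\lambda$, and $\rho$, subject to the equations defining a skew monoidal category.

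A word $A$ has $|A|$ letters, in positions $0,\dots,|A|-1$. Let $u_A$ be the set of positions occupied by $X$. For a possibly empty list of words $\Gamma=(C_1,\dots,C_r)$ we put
\[ A\Gamma=(\cdots((AC_1)C_2)\cdots)C_r . \]
A morphism $f\colon A\to B$ induces $f\Gamma\colon A\Gamma\to B\Gamma$. A word whose first letter is $I$ is equal to $I\Gamma$ for a unique $\Gamma$.

\subsection{Ordinals}

Let $\ord m=\{0,\dots,m-1\}$. An order-preserving map $\phi\colon\ord m\to\ord n$ of non-empty ordinals has a right adjoint just when $\phi(0)=0$, that is, just when it lies in $\Ord$. The adjoint is
\[ \phi^*(k)=\max\{j\mid\phi(j)\le k\}, \]
and it preserves the top element. Writing $+$ for ordinal sum, we have $(\psi\phi)^*=\phi^*\psi^*$ and $(\phi+\psi)^*=\phi^*+\psi^*$.

Ordinal sum makes $\Ord$ skew monoidal, with unit $\ord 1$. Here $\alpha$ is the identity, $\rho\colon\ord m\to\ord m+\ord 1$ is the inclusion, and $\lambda\colon\ord 1+\ord m\to\ord m$ sends $0$ to $0$ and $j+1$ to $j$. Let $U\colon\Fsk\to\Ord$ be the strict monoidal functor with $UX=\ord 1$. Then $UA$ is the ordinal of positions of $A$.

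\subsection{Bracketing functions}

The only \emph{subword} of a letter is itself; the subwords of $AB$ are $AB$ and the subwords of $A$ and of $B$. Define $b_A\colon UA\to UA$ by letting $b_A(j)$ be the first position of the longest subword of $A$ which ends at $j$. For instance, if $A=(X((XX)X))X$ then $b_A$ has values $0,1,1,0,0$.

This is the left bracketing function of \cite{LS,BL}, which goes back to Huang and Tamari \cite{HT}, except that it sends the top element to $0$ rather than to itself. We use two facts about it.
\begin{enumerate}
\item[(B1)] If $\Gamma=(C_1,\dots,C_r)$, then $b_{A\Gamma}$ agrees with the ordinal sum $b_A+b_{C_1}+\dots+b_{C_r}$ except at the last position of each $C_i$, where it is $0$.
\item[(B2)] If $b_A(p)=0$, then $A=A'\Gamma$ for unique $A'$ and $\Gamma$ with $|A'|=p+1$.
\end{enumerate}
The first is immediate from the definition. The second holds because the subwords which start at $0$ are those obtained by repeatedly passing to the left factor.

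\section{Normal morphisms}\label{sect:normal}

In this section we show that two operations suffice to build every morphism of $\Fsk$ from $1_X$ and $1_I$.

Define $\kappa_{A,\Gamma}\colon A\Gamma\to A(I\Gamma)$ recursively by
\[ \kappa_{A,()}=\rho_A,\qquad \kappa_{A,(\Gamma,E)}=\alpha\circ(\kappa_{A,\Gamma}\ox1_E). \]
These maps, which also occur among the colax structure maps of \cite[Section~7.3]{BL}, are natural in $A$. Given $g\colon A\to C$ and $h\colon I\Gamma\to D$, put
\[ g*h=(g\ox h)\circ\kappa_{A,\Gamma}\colon A\Gamma\to CD . \]

\begin{lemma}\label{lemma:star}
The following equations hold whenever their left-hand sides are defined:
\begin{enumerate}[(i)]
\item $(e\ox e')\circ(g*h)=(e\circ g)*(e'\circ h)$
\item $(g\circ s)*h=(g*h)\circ(s\Gamma)$, where $h$ has domain $I\Gamma$
\item $\rho\circ g=g*1_I$
\item $\lambda\circ(1_I*h)=h$
\item $\alpha\circ((f*g)*h)=f*(g*h)$
\item $1_{AB}=1_A*\lambda_B$.
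\end{enumerate}
\end{lemma}

\begin{proof}
Equations (i), (ii), and (iii) express the functoriality of $\ox$ and the naturality of $\kappa$ and of $\rho$, while (vi) is (S3).

By naturality of $\lambda$, equation (iv) reduces to $\lambda\circ\kappa_{I,\Gamma}=1$. For empty $\Gamma$ this is (S5). The general case follows by induction, since (S2) gives $\lambda\circ\kappa_{I,(\Gamma,E)}=(\lambda\circ\kappa_{I,\Gamma})\ox1$.

For (v), let $f$, $g$, and $h$ have domains $A$, $I\Gamma$, and $I\Delta$. By naturality of $\alpha$ it suffices to prove $\alpha\circ P_\Delta=Q_\Delta$, where
\[ P_\Delta=(\kappa_{A,\Gamma}\ox1)\circ\kappa_{A\Gamma,\Delta},\qquad
   Q_\Delta=(1\ox\kappa_{I\Gamma,\Delta})\circ\kappa_{A,(\Gamma,\Delta)} . \]
For empty $\Delta$ these are $\rho\circ\kappa_{A,\Gamma}$ and $(1\ox\rho)\circ\kappa_{A,\Gamma}$, and (S4) applies. Naturality of $\alpha$ also gives
\[ P_{(\Delta,E)}=\alpha\circ(P_\Delta\ox1),\qquad
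   Q_{(\Delta,E)}=(1\ox\alpha)\circ\alpha\circ(Q_\Delta\ox1), \]
so the inductive step is (S1).
\end{proof}

The two classes in the next definition correspond to the two phases of the focused calculus of \cite{UVZ}.

\begin{definition}
A \emph{deletion} is a morphism of the form $\lambda_C\Gamma\colon(IC)\Gamma\to C\Gamma$. The \emph{reduced} and the \emph{normal} morphisms form the smallest classes such that
\begin{enumerate}[(i)]
\item $1_X$ and $1_I$ are reduced
\item $g*h$ is reduced if $g$ is reduced and $h$ is normal
\item $f\circ d_1\circ\dots\circ d_r$ is normal if $f$ is reduced, $r\ge0$, and the $d_i$ are deletions.
\end{enumerate}
\end{definition}

Thus a reduced morphism into a letter is an identity, and a reduced morphism into a product is of the form (ii).

\begin{proposition}\label{prop:normal}
Every morphism of $\Fsk$ is normal.
\end{proposition}

\begin{proof}
The numerals refer to Lemma~\ref{lemma:star}. If $d$ is a deletion then so is $d\Gamma$. It follows by (ii) that $g*h$ is normal whenever $g$ and $h$ are normal. Now (vi) and induction show that every identity is normal, since $\lambda_B=1_B\circ\lambda_B$ is normal if $1_B$ is.

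Call $e$ \emph{good} if $e\circ f$ is normal for every normal $f$ into the domain of $e$. Since normal morphisms are closed under precomposition with deletions, it is enough to test this on reduced $f$. Identities and composites of good morphisms are clearly good. Moreover:
\begin{itemize}
\item If $e$ and $e'$ are good then so is $e\ox e'$, by (i).
\item $\rho$ is good, by (iii).
\item $\lambda$ is good by (iv), since a reduced morphism into $IC$ is $1_I*h$ with $h$ normal.
\item $\alpha$ is good by (v), since a reduced morphism into $(BC)D$ is $(f*g)*h$ with $f$, $g$, and $h$ normal.
\end{itemize}
So every morphism $e$ is good, and $e=e\circ1$ is normal.
\end{proof}

\section{The morphisms of $\Fsk$}

We now identify the hom-sets of $\Fsk$ with sets of maps of ordinals, and then compare the result with \cite{BL}.

\subsection{Admissible maps}

\begin{definition}
For words $A$ and $B$, an order-preserving map $\phi\colon UA\to UB$ is \emph{admissible} from $A$ to $B$ if
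\begin{enumerate}[(a)]
\item $\phi(0)=0$, so that the right adjoint $\phi^*$ exists
\item $\phi$ maps $u_A$ bijectively onto $u_B$, with inverse given by $\phi^*$
\item $\phi\,b_A\,\phi^*\le b_B$ pointwise.
\end{enumerate}
\end{definition}

Condition (c) always holds at the top element of $UB$, where both sides are $0$.

\begin{lemma}\label{lemma:deletion}
Let $d\colon A\to A'$ be a deletion and put $\sigma=Ud$. Then $\sigma$ is admissible, and a map $\psi\colon UA'\to UB$ of $\Ord$ is admissible whenever $\psi\sigma$ is.
\end{lemma}

\begin{proof}
We have $\sigma(0)=0$, $\sigma(j+1)=j$, and $\sigma^*(j)=j+1$, so $\sigma$ satisfies (a) and (b). By (B1), either $b_A(j+1)=b_{A'}(j)+1$ or $b_A(j+1)=b_{A'}(j)=0$. Hence $\sigma b_A\sigma^*=b_{A'}$, which gives (c).

Suppose that $\phi=\psi\sigma$ is admissible. Then $\psi$ satisfies (b) because $\psi=\phi\sigma^*$ and $\psi^*=\sigma\phi^*$. It satisfies (c) because $\psi b_{A'}\psi^*=\psi\sigma b_A\sigma^*\psi^*=\phi b_A\phi^*$.
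\end{proof}

\begin{proposition}\label{prop:necessary}
For every morphism $f$ of $\Fsk$, the map $Uf$ is admissible.
\end{proposition}

\begin{proof}
Conditions (a) and (b) hold for the generating morphisms and are preserved by composites and sums, so consider (c). It is trivial for identities, and holds for $\lambda$ by Lemma~\ref{lemma:deletion}. It holds for $\rho$ since $b_{AI}$ extends $b_A$. It holds for $\alpha$ since $b_{(AB)C}$ and $b_{A(BC)}$ differ only at the last position of $B$, where the former is $0$.

If $\phi$ is admissible from $A$ to $B$, and $\psi$ from $B$ to $C$, then
\[ \psi\phi\,b_A\,\phi^*\psi^*\le\psi\,b_B\,\psi^*\le b_C . \]
If instead $\psi$ is admissible from $C$ to $D$, then (B1) gives
\[ (\phi+\psi)\,b_{AC}\,(\phi+\psi)^*\le\phi b_A\phi^*+\psi b_C\psi^*\le b_B+b_D, \]
and the last ordinal sum agrees with $b_{BD}$ away from the top element.
\end{proof}

\subsection{The correspondence}

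Let $g\colon A\to C$ and $h\colon I\Gamma\to D$, with $|A|=p+1$ and $|C|=n$. Since $U\kappa_{A,\Gamma}$ is the injection which omits $p+1$, we have
\begin{equation}\label{eq:star}
U(g*h)(j)=Ug(j)\quad(j\le p),\qquad U(g*h)(p+i)=n+Uh(i)\quad(i>0).
\end{equation}
By induction, if $f$ is reduced then $Uf$ sends only $0$ to $0$. If $f$ is not reduced, then by Proposition~\ref{prop:normal} it has the form $f'\circ d$ with $d$ a deletion, and so $Uf(1)=0$. Therefore
\begin{equation}\label{eq:reduced}
f\text{ is reduced}\iff(Uf)^*(0)=0 .
\end{equation}

\begin{theorem}\label{thm:main}
For all words $A$ and $B$, the functor $U$ gives a bijection from $\Fsk(A,B)$ to the set of admissible maps from $A$ to $B$. In particular, $U$ is faithful.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:necessary}, we must show that each admissible $\phi$ has exactly one \emph{lift}, meaning a morphism $f\colon A\to B$ with $Uf=\phi$. We use induction on $|A|+|B|$.

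\smallskip\noindent\emph{Case 1: $\phi^*(0)>0$.}
Here $|A|>1$ and $\phi^*\phi(0)\ne0$, so by (b) the first letter of $A$ is $I$. Hence there is exactly one deletion $d$ with domain $A$. As $\phi(1)=0$, we have $\phi=\psi\circ Ud$ for a unique $\psi$, which is admissible by Lemma~\ref{lemma:deletion}. By \eqref{eq:reduced} no lift of $\phi$ is reduced, so the lifts of $\phi$ are precisely the composites $g\circ d$ in which $g$ lifts $\psi$. By induction there is exactly one such $g$.

\smallskip\noindent\emph{Case 2: $\phi^*(0)=0$ and $B$ is a letter.}
Since $\phi^*$ preserves the top element, $A$ is also a letter, and $A=B$ by (b). Every lift is reduced by \eqref{eq:reduced}, so the identity is the unique lift.

\smallskip\noindent\emph{Case 3: $\phi^*(0)=0$ and $B=CD$.}
Put $n=|C|$ and $p=\phi^*(n-1)$, so that $\phi(j)<n$ just when $j\le p$. Condition (c) at $n-1$ says that
\[ \phi(b_A(p))\le b_B(n-1)=0 . \]
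Thus $b_A(p)\le\phi^*(0)=0$, and by (B2) we can write $A=A'\Gamma$ with $|A'|=p+1$, in just one way. There are unique maps $\chi\colon UA'\to UC$ and $\psi\colon U(I\Gamma)\to UD$ in $\Ord$ with
\[ \phi(j)=\chi(j)\quad(j\le p),\qquad \phi(p+i)=n+\psi(i)\quad(i>0). \]

Every lift of $\phi$ is reduced, and so has the form $g*h$. By \eqref{eq:star}, the domain of $g$ occupies the positions $j$ with $\phi(j)<n$, and so is $A'$. By \eqref{eq:star} again, the lifts of $\phi$ are precisely the $g*h$ in which $g$ lifts $\chi$ and $h$ lifts $\psi$. Both $|A'|+|C|$ and $|I\Gamma|+|D|$ are less than $|A|+|B|$, so it remains only to show that $\chi$ and $\psi$ are admissible.

Their adjoints are given by
\[ \chi^*(k)=\phi^*(k),\qquad p+\psi^*(k)=\phi^*(n+k). \]
The bijection in (b) for $\phi$ matches the occurrences of $X$ in $A'$ with those in $C$, and the occurrences in $\Gamma$ with those in $D$. So (b) holds for $\chi$ and $\psi$. Condition (c) for $\chi$ is the restriction of that for $\phi$.

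For (c) for $\psi$, take $k\in UD$ and put $i=\psi^*(k)$. If $b_{I\Gamma}(i)=0$ there is nothing to check. Otherwise (B1) gives $b_A(p+i)=p+b_{I\Gamma}(i)$, and so
\[ n+\psi(b_{I\Gamma}(i))=\phi\,b_A\,\phi^*(n+k)\le b_B(n+k)\le n+b_D(k). \qedhere \]
\end{proof}

\subsection{The conditions of Bourke and Lack revisited}

In \cite{LS,BL} the words $A$ and $B$ are written as triples $(\ord m,u,S)$ and $(\ord n,v,T)$, where $u=u_A$, $v=u_B$, and $S$ and $T$ are the bracketings. The left bracketing function $\ell_S$ fixes the top element and otherwise agrees with $b_A$. It satisfies $\ell_S(j)\le\ell_S(j')$ whenever $\ell_S(j)\le j'\le j$.

A bracketing can equally be encoded by its right bracketing function $r$. Both $\ell$ and $r$ fix the top and bottom elements, and at the other elements they are related by
\[ r(i)=\min\{j\mid\ell(j)<i\le j\},\qquad \ell(j)=\max\{i\mid i\le j<r(i)\}, \]
where an empty minimum is the top element and an empty maximum is $0$ \cite[Proposition~5.1]{LS}.

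Factorise a map $\phi\colon\ord m\to\ord n$ of $\Ord$ as a surjection $\sigma$ followed by an injection $\delta$. Then $\delta^*r_T\delta$ is a right bracketing function \cite[Proposition~5.6]{LS}. We write $R$ for the corresponding bracketing, which is called $\delta^*T\delta$ in \cite{BL}. The proof of \cite[Theorem~4.10]{BL} arrives at our (a) and (b), together with condition (e) below.

\begin{proposition}\label{prop:compare}
For a map $\phi\colon\ord m\to\ord n$ of $\Ord$, the following are equivalent:
\begin{enumerate}
\item[(c)] $\phi\,b_A\,\phi^*\le b_B$
\item[(d)] $\phi(\ell_S(j))\le\ell_T(k)$ whenever $j<m-1$ and $\phi(j)\le k<\phi(j+1)$
\item[(e)] $\sigma\ell_S\sigma^*\le\ell_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (c) is trivial at any $k$ with $\phi^*(k)=m-1$. For $j<m-1$, we have $\phi^*(k)=j$ just when $\phi(j)\le k<\phi(j+1)$, and then $k<n-1$. So (c) is equivalent to (d).

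Condition (e) is trivial at the top element. The other elements $h$ of the image correspond, via $j=\sigma^*(h)$, to the $j$ with $\phi(j)<\phi(j+1)$; here $\delta(h)=\phi(j)$ and $\delta(h+1)=\phi(j+1)$. For $0<i\le h$, the inequality $h<\delta^*r_T\delta(i)$ says that $\phi(j+1)\le r_T(\delta(i))$, or equivalently that
\begin{equation}\label{eq:closed}
\delta(i)\le\ell_T(k)\quad\text{whenever}\quad\delta(i)\le k<\phi(j+1).
\end{equation}
As this is trivially true for $i=0$, we see that $\ell_R(h)$ is the greatest $i\le h$ satisfying \eqref{eq:closed}.

If (e) holds and $\phi(j)\le k<\phi(j+1)$, then $\phi(\ell_S(j))\le\delta(\ell_R(h))\le\ell_T(k)$, which is (d). Conversely, assume (d) and put $i=\sigma(\ell_S(j))\le h$. If $\delta(i)\le k<\phi(j+1)$, then $j'=\phi^*(k)$ satisfies $\ell_S(j)\le j'\le j$, and so
\[ \delta(i)=\phi(\ell_S(j))\le\phi(\ell_S(j'))\le\ell_T(k). \]
Thus $i$ satisfies \eqref{eq:closed}, and $i\le\ell_R(h)$, which is (e).
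\end{proof}

In the statement of \cite[Theorem~4.10]{BL}, the function $\ell_R$ is replaced by $\delta^*\ell_T\delta_*$, where $\delta_*$ is right adjoint to $\delta^*$. Correspondingly, \cite[Theorem~4.11]{BL} imposes (d) only for $k=\phi(j+1)-1$. The next example shows that this is not enough.

\begin{example}
Take $A=X(XX)$ and $B=(XX)(IX)$. Listing functions by their values, we have $\ell_S=(0,1,2)$ and $\ell_T=(0,0,2,3)$. Let $\phi=\delta=(0,1,3)$, so that $\sigma$ is the identity. Then
\[ \delta^*=(0,1,1,2),\qquad \delta_*=(0,2,3),\qquad \delta^*\ell_T\delta_*=(0,1,2). \]
Conditions (a) and (b) hold, as does $\sigma\ell_S\sigma^*\le\delta^*\ell_T\delta_*$. So does (d) at $k=\phi(j+1)-1$, where it reads $0\le0$ for $j=0$ and $1\le2$ for $j=1$. Thus $\phi$ satisfies both sets of printed conditions.

Nonetheless there is no morphism $A\to B$. Composing one with $1\ox\lambda$ would give a morphism $X(XX)\to(XX)X$. By Proposition~\ref{prop:necessary} its underlying map would be the identity, and we would have $(0,1,0)\le(0,0,0)$.

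The full condition (d) fails at $j=k=1$. Likewise (e) fails: here $r_T=(0,1,3,3)$, so $\delta^*r_T\delta=(0,1,2)$, and $\ell_R=(0,0,2)$ differs from $\delta^*\ell_T\delta_*$.
\end{example}

\section{Adjunctions of operads}

Let $\cs_n$ be the full subcategory of $\Fsk$ on the words with $n$ occurrences of $X$. These categories form the operad $\cs$ for skew monoidal categories. By the theory of clubs \cite{Ke,LS}, the free skew monoidal category on a category $\mathcal C$ is $\sum_n\cs_n\times\mathcal C^n$, so Theorem~\ref{thm:main} describes this too.

The later sections of \cite{BL} use the explicit conditions only to construct certain adjunctions. We finish by deriving these from Theorem~\ref{thm:main}. Parts (i) and (iii) below were first proved by Uustalu \cite{Uu}.

\begin{proposition}
Let $B\in\cs_n$. Then in $\cs_n$:
\begin{enumerate}[(i)]
\item there is a unique morphism from the left-bracketed word $IX\cdots X$ to $B$;
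\item for $n>0$, there is a unique morphism from the left-bracketed word $X\cdots X$ to $B$ if $B$ begins with $X$, and none otherwise;
\item there is a unique morphism from $B$ to the right-bracketed word $X\cdots XI$.
\end{enumerate}
\end{proposition}

\begin{proof}
A left-bracketed word has $b=0$, so in (i) and (ii) condition (c) is automatic. Conditions (a) and (b) force $\phi$ to preserve $0$ and to send each occurrence of $X$ to the corresponding one in $B$. These requirements are always compatible in (i), and are compatible in (ii) just when $B$ begins with $X$. The resulting map does satisfy (b), since each occurrence of $X$ is the greatest element of its fibre.

A right-bracketed word has $b(k)=k$ away from the top element. Since $\phi b_B\phi^*(k)\le\phi\phi^*(k)\le k$, condition (c) is automatic in (iii) as well. Condition (b) prescribes $\phi^*$ away from the top element. It has the unique solution in which $\phi(j)$ is the number of occurrences of $X$ strictly to the left of $j$, and this satisfies (a).
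\end{proof}

By (i) and (iii), the map from $\cs$ to the terminal operad has both adjoints in each component. Now let $\cl_0=\{l\}$ and $\cl_n=\{l\le t\}$ for $n>0$, and let $Q\colon\cs_n\to\cl_n$ send a word to $t$ just when it begins with $X$. By (i) and (ii), $Q$ has a left adjoint with identity unit. These are Theorems~5.1, 5.3, and~5.7 of \cite{BL}. The identification made there of skew monoidal categories with certain colax $\cl$-algebras is therefore unaffected by the correction.

\begin{thebibliography}{9}

\bibitem{BD} I.~Beylin and P.~Dybjer. Extracting a proof of coherence for monoidal categories from a proof of normalization for monoids. In \emph{Types for Proofs and Programs (TYPES '95)}, Lecture Notes in Comput. Sci. 1158, pages 47--61. Springer, 1996.

\bibitem{Bo} J.~Bourke. Skew structures in 2-category theory and homotopy theory. arXiv:1510.01467.

\bibitem{BL} J.~Bourke and S.~Lack. Free skew monoidal categories. arXiv:1708.06087, 2017.

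\bibitem{HT} S.~Huang and D.~Tamari. Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law. \emph{J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem{Ke} G.~M. Kelly. On clubs and doctrines. In \emph{Category Seminar (Sydney, 1972/1973)}, Lecture Notes in Math. 420, pages 181--256. Springer, 1974.

\bibitem{LS} S.~Lack and R.~Street. Triangulations, orientals, and skew monoidal categories. \emph{Adv. Math.}, 258:351--396, 2014. arXiv:1302.4488.

\bibitem{Sz} K.~Szlach\'anyi. Skew-monoidal categories and bialgebroids. \emph{Adv. Math.}, 231:1694--1730, 2012.

\bibitem{Uu} T.~Uustalu. Coherence for skew-monoidal categories. In \emph{Proceedings of MSFP 2014}. arXiv:1406.2064.

\bibitem{UVZ} T.~Uustalu, N.~Veltri, and N.~Zeilberger. The sequent calculus of skew monoidal categories. In \emph{Joachim Lambek: The Interplay of Mathematics, Logic, and Linguistics}, Outst. Contrib. Log. 20, pages 377--406. Springer, 2021. arXiv:2003.05213.

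\end{thebibliography}

\end{document}
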